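\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\t}{\theta}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Discrete moments for a single random matrix]{Discrete moments of the characteristic polynomial of a single random unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes found the expected value of the $2k$-th moment of the characteristic polynomial of a Haar unitary matrix, sampled at its shifted eigenangles. We prove that, for real $k>-1/2$, his formula holds for a single matrix, with no expectation taken, if and only if $k\le1$. We also prove that the normalized discrete moment has a limiting distribution for every real $k$, and we determine it explicitly for all $k\le 1$.
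\end{abstract}
\maketitle

\section{Introduction}

The size of $\zeta(\frac12+\i t)$ can be measured by integrating its powers over $t$, or by summing them over points at a given distance from the zeros. Both averages have counterparts in the model of Keating and Snaith~\cite{KS}, where zeta is replaced by
\[
Z_U(\t)=\prod_{n=1}^N\bigl(1-e^{\i(\t_n-\t)}\bigr)
\]
and $\t_1,\dots,\t_N$ are the eigenangles of a Haar distributed unitary matrix $U$. They are the random variables
\[
I_N(k)=\int_0^{2\pi}|Z_U(\t)|^{2k}\frac{\d\t}{2\pi},\qquad
S_N(k,y)=\frac1N\sum_{n=1}^N\Bigl|Z_U\Bigl(\t_n+\frac yN\Bigr)\Bigr|^{2k}.
\]
Throughout, $k$ is real and fixed. For $k>-1/2$ it was shown in~\cite{KS} that
\[
M_N(2k):=\E I_N(k)\sim\frac{G^2(k+1)}{G(2k+1)}N^{k^2},
\]
with $G$ the Barnes function. The mean of the discrete moment is the main result of~\cite{H}.

\begin{theorem}\label{thm:H}
{\bf (Hughes).} For $k>-1/2$, uniformly in $0<|y|\le\pi N$,
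\[
\E S_N(k,y)\sim F_k(y)\,\E I_N(k).
\]
Here $F_k$ is even, and in terms of spherical Bessel functions
\[
F_k(2x)=x^2j_k(x)^2+x^2j_{k-1}(x)^2-2kx\,j_k(x)j_{k-1}(x)\qquad(x>0).
\]
\end{theorem}

For the uniformity when $y\to\infty$, see also Claeys and Krasovsky~\cite{CK}. The derivative of $xF_k(2x)$ is $x^2j_k^2+x^2j_{k-1}^2$, so $F_k(y)>0$ for $y\ne0$, and hence $F_k(y)\asymp\min(1,|y|)^{2k}$.

This expectation is now very well understood. Forrester, Li and Trinh~\cite{FLT} computed the finite-$N$ corrections. General merging singularities were treated in~\cite{CK} and by Fahs~\cite{Fahs}. Circular $\beta$-ensembles were treated by Qu and Valk\'o~\cite{QV}, by Assiotis and Najnudel~\cite{AN}, and by Chhaibi, M\'eliot, Najnudel and Nikeghbali~\cite{CMNN}.

The expectation does not describe a typical matrix, because $I_N(k)$ is not concentrated. By work of Webb~\cite{Webb}, Nikula, Saksman and Webb~\cite{NSW}, and Lambert and Najnudel~\cite{LN}, for $-1/2<k<1$ the ratio $I_N(k)/M_N(2k)$ converges in law to the mass of a Gaussian multiplicative chaos. By the Fyodorov--Bouchaud formula, proved by Remy~\cite{Remy}, this mass is distributed as
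\[
Y_k=\mathcal E^{-k^2}/\Gamma(1-k^2),\qquad \mathcal E\text{ a standard exponential variable.}
\]
We know of no earlier result on the distribution of the discrete moment, whose sampling points are themselves determined by the polynomial.

Our aim is to remove both expectations from theorem~\ref{thm:H}. We will show that
\begin{equation}\label{eq:main}
S_N(k,y)\sim F_k(y)\,I_N(k)\quad\text{in probability}
\end{equation}
for $-1/2<k\le1$, the critical exponent included, and for all shifts. We will also show that \eqref{eq:main} is false for every $k>1$. The discrete moment is almost surely finite even when $k\le-1/2$, where both sides of theorem~\ref{thm:H} are infinite, and we obtain its limit law there too. We give no rate of convergence, and for $k>1$ we prove that the limit law exists without computing it.

Section~\ref{sec:rmt} states the results and deduces them from an averaging theorem and, for $k>1$, from the description of the extreme values of $Z_U$ by Paquette and Zeitouni~\cite{PZ}. The averaging theorem is proved in section~\ref{sec:avg}. Section~\ref{sec:zeta} returns to the zeta function.

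\section{The random matrix calculation}\label{sec:rmt}

\begin{theorem}\label{thm:single}
{\rm(a)} Let $-1/2<k\le1$. For every $\e>0$, as $N\to\infty$,
\[
\sup_{0<|y|\le\pi N}\PP\left\{\left|\frac{S_N(k,y)}{F_k(y)I_N(k)}-1\right|>\e\right\}\to0 .
\]
If $k<1$, then also $\E|S_N(k,y)-F_k(y)I_N(k)|=o(F_k(y)N^{k^2})$ uniformly in $y$.

{\rm(b)} Let $k>1$ and fix $y\neq0$. Then $S_N(k,y)/I_N(k)$ converges in law to a random variable that is not constant.
\end{theorem}

\begin{theorem}\label{thm:law}
Fix $y\ne0$ and put $\lambda(y)=G(\frac12)^2F_{1/2}(y)$. The following limits hold in law, with $S_N=S_N(k,y)$.
\begin{enumerate}
\item If $k<-1/2$, put $q=-2k$, and let $\Sigma$ be independent of $Y_{1/2}$ with $\E e^{-t\Sigma}=\exp(-t^{1/q})$. Then
\[
N^{1+5k/2}S_N\to\bigl(\Gamma(1-1/q)\,\lambda(y)\,Y_{1/2}\bigr)^{q}\,\Sigma .
\]
\item If $k=-1/2$, then $S_N/(N^{1/4}\log N)\to\frac34\lambda(y)Y_{1/2}$.
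\item If $-1/2<k<1$, then $S_N/M_N(2k)\to F_k(y)Y_k$.
\item If $k=1$, then $\sqrt{\pi\log N}\,S_N/N\to F_1(y)/\mathcal E$.
\item If $k>1$, then $N^{1-2k}(\log N)^{3k/2}(S_N,I_N(k))$ converges to a pair $(S,I)$ such that $I>0$ almost surely and $S/I$ is not constant.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Letting $y\to0$ in theorem~\ref{thm:single} gives a single-matrix form of the derivative moments of Hughes, Keating and O'Connell~\cite{HKO}: for $-1/2<k\le1$, in probability,
\[
\frac1N\sum_{n=1}^N|Z_U'(\t_n)|^{2k}\sim\frac{\Gamma(k+1)^2}{\Gamma(2k+1)\Gamma(2k+2)}\,N^{2k}I_N(k).
\]

\subsection{An averaging theorem}

Constants may depend on any parameter that is fixed as $N\to\infty$. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. We fix a continuous $\chi\ge0$, supported in $[-1,1]$, with $\int\chi=2\pi$. We write $\langle s\rangle=2N\sin(s/2N)$, and work with $Z(\t)=\prod_n(1-e^{\i(\t-\t_n)})$, which has the same modulus as $Z_U$ on $\R$.

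Two standard facts will be used often. First, weight Haar measure by $|Z(0)|^{2k}/M_N(2k)$. The points $N\t_n$ then form a determinantal process with Hermitian kernel. By rotation invariance, theorem~\ref{thm:H} and Hadamard's inequality, its correlation functions satisfy, uniformly,
\begin{equation}\label{eq:det}
\rho_1(s)\sim F_k(s)/2\pi,\qquad \rho_2(s,s')\le\rho_1(s)\rho_1(s').
\end{equation}
Second, let $g$ be entire, of exponential type at most $2$, and bounded on $\R$. Poisson's inequality in both half planes and subharmonicity give, for $q,R>0$,
\begin{equation}\label{eq:poisson}
\max_{s\in\mathbb C,\,|s|\le R}|g(s)|^q\le C\int_\R\frac{|g(s)|^q}{1+s^2}\,\d s .
\end{equation}

We use the model of Killip and Nenciu~\cite{KN}. Let $\a_0,\a_1,\dots$ be independent, with densities $\frac{j+1}\pi(1-|\a|^2)^j$ on the unit disc. Put $\sigma_j=\E|\a_j|^2=1/(j+2)$, and let $\F_n$ be generated by $\a_0,\dots,\a_{n-1}$. Set $P_0=1$, $B_0=e^{\i\t}$ and
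\begin{equation}\label{eq:rec}
P_{j+1}=P_j(1-\a_jB_j),\qquad B_{j+1}=e^{\i\t}\,\frac{B_j-\bar\a_j}{1-\a_jB_j}.
\end{equation}
Then $P_j$ is a polynomial of degree $j$ in $e^{\i\t}$ with no zeros in the closed unit disc, and $|B_j|\le1$ there. For real $\t$ we have $B_j=e^{\i(j+1)\t}\overline{P_j}/P_j=e^{\i\psi_j}$ with $\psi_j$ increasing. We drop the index when it equals $N-1$. If $\eta$ is independent and uniform on the unit circle, then by~\cite{KN} we may take
\[
Z=P\,(1-\eta B).
\]
The joint law of these functions is invariant under translation of $\t$.

For $-1/2\le k\le1$ put $c_n=\E|P_n(0)|^{2k}\asymp n^{k^2}$, and let $W_n$ be the total mass of the measure
\[
\mu_n(\d\t)=c_n^{-1}|P_n(\t)|^{2k}\,\d\t/2\pi
\]
on the circle. Let $\ell_n=1$ if $k<1$, and $\ell_n=(\log n)^{-1/2}$ if $k=1$. We quote the following results.

\begin{enumerate}
\item[(A)] For $k<1$, $\mu_n$ converges almost surely to a non-atomic measure whose mass $W$ has the law of $Y_k$ (\cite[Theorem 2]{LN}, \cite{Remy}).
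\item[(B)] For $\Im\t>0$, $P_n(\t)\to P_\infty(\t)=\exp\sum_{j\ge1}\mathcal N_je^{\i j\t}/\sqrt j$ almost surely, with independent standard complex Gaussians $\mathcal N_j$ (\cite{CN,LN}).
\item[(C)] Let $\|\cdot\|_{(L)}^2$ denote the mean square on the line $\Im\t=L/N$. For fixed $L>0$, $(2L/N)\sqrt{\pi\log N}\,\|P_\infty\|_{(L)}^2\to1/\mathcal E$ in law (\cite{JS,Remy}; see \cite[Theorem 1 and Proposition 1]{AtN} for this form).
\item[(D)] Let $T_n=n^2(\log n)^{-3/2}$. The ratios $\max_\R|P_n|^2/T_n$ and $\max_\R|Z|^2/T_N$ are tight in $(0,\infty)$ (\cite{CMN}).
\end{enumerate}

\begin{lemma}\label{lem:mass}
For $1\le L\le N$ and $\Im\t=L/N$, with $C$ absolute,
\begin{equation}\label{eq:gauss}
\E\bigl[\,|P_\infty(\t)-P(\t)|^2\bigm|\F_{N-1}\bigr]\le CL^{-1}|P(\t)|^2 .
\end{equation}
For $-1/2\le k\le1$, $W_n/\ell_n$ is tight in $(0,\infty)$, and $\max_{|J|=1/n}\mu_n(J)=o_P(\ell_n)$, the maximum being over arcs.
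\end{lemma}

\pf Let $r=e^{-L/N}$, and let $x_j,x_j'$ be the conditional expectations of $|P_j|^2$ and $|P_jB_j|^2$. By \eqref{eq:rec}, $x_{j+1}=x_j+\sigma_jx_j'$ and $x_{j+1}'=r^2(x_j'+\sigma_jx_j)$. So $t_j=x_j'/x_j$ satisfies $t_{N-1}\le1$ and $t_{j+1}\le r^2(t_j+\sigma_j)$. Therefore
\[
\log\frac{x_\infty}{x_{N-1}}\le\sum_{j\ge N-1}\sigma_jt_j\le\frac1{1-r^2}\Bigl(\sigma_{N-1}+\sum_{j\ge N-1}\sigma_j^2\Bigr)\le \frac CL .
\]
As $P_j$ is a martingale, this proves \eqref{eq:gauss}. It follows that
\begin{equation}\label{eq:gauss2}
\PP\bigl\{\bigl|\,\|P_\infty\|_{(L)}/\|P\|_{(L)}-1\bigr|>L^{-1/4}\bigr\}\le CL^{-1/2}.
\end{equation}
For $k<1$ the remaining claims follow from (A). For $k=1$, tightness follows from (C), \eqref{eq:gauss2} and $e^{-L}\|P\|_{(0)}\le\|P\|_{(L)}\le\|P\|_{(0)}$. By (D), the maximum over arcs is then $O_P((\log n)^{-3/2})$. \qed

\medskip
Define the \emph{landscape} at $\phi$ to be $\Xi_\phi=(f_\phi,\omega_\phi)$, where
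\[
f_\phi(s)=P(\phi+s/N)/P(\phi),\qquad\omega_\phi=\eta B(\phi).
\]
It determines $\psi'(\phi)/N=1-2\Im f_\phi'(0)$, and also
\[
\xi_\phi(s):=Z(\phi+s/N)/P(\phi)=f_\phi(s)-\omega_\phi e^{\i s}\overline{f_\phi(\bar s)}.
\]
Give entire functions the topology of locally uniform convergence. Let $\mathcal H$ be the set of limits $(f,\omega)$ of possible landscapes for which $1-2\Im f'(0)>0$. On $\mathcal H$ the function $\xi$ is not identically zero. By Hurwitz's theorem its zeros are real and vary continuously.

Let $Q_\t$ be the probability measure with density $|P(\t)|^{2k}/c_{N-1}$, and write $Q_\t[\,\cdot\,]$ for its integrals. If $k<1$, put $\tQ_\t=Q_\t$. If $k=1$, take a parameter $A>0$ and put
\[
\tQ_\t=\Lambda Q_\t,\qquad\Lambda=1+\ell_N^{-1}\one\{W_m\le A\ell_N\},\qquad m=\lfloor\sqrt N\rfloor .
\]
By translation invariance, $\tQ_\t$ has mass $\E[\Lambda W_m]\le1+A$.

\begin{theorem}\label{thm:avg}
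Let $-1/2\le k\le1$. Let $y_N$ converge, and let $|b_N|\le\pi$ with $N|b_N|\to\infty$. Let $X(\t)=\mathcal X(y_N,\Xi_\t,\Xi_{\t-b_N})$, where $\mathcal X:\R\times\mathcal H^2\to[0,\infty)$ is continuous. Suppose that for each $A$ there are $C,c>0$ such that
\begin{equation}\label{eq:UI}
\tQ_0[X(0)\one_E]\le C\sup\nolimits_\t\tQ_\t(E)^c\qquad\text{for all }E\in\F_{N-1}.
\end{equation}
Then
\begin{equation}\label{eq:avg}
\int X\,\d\mu_{N-1}=\bigl(Q_0[X(0)]+o_P(1)\bigr)W_{N-1}.
\end{equation}
If $k>-1/2$, then \eqref{eq:UI} holds whenever, for some deterministic $\phi_N$,
\begin{equation}\label{eq:dom}
X(0)\le C\Bigl(1+\int_{\phi_N-1/N}^{\phi_N+1/N}\psi'\Bigr)\int_\R\frac{|f_0(s)|^{2k}+|\xi_0(s)|^{2k}}{1+s^2}\,\d s .
\end{equation}
\end{theorem}

Note that $Q_0[X(0)]$ is the expectation of the left side of \eqref{eq:avg}. Hence, when $k<1$, Markov's inequality extends \eqref{eq:avg} to any translation covariant $X$ that can be approximated in $L^1(Q_0)$, uniformly for large $N$, by functionals satisfying the hypotheses.

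\subsection{The range $-1/2<k\le1$}

We prove theorem~\ref{thm:single}(a) and theorem~\ref{thm:law}(3),(4). It is enough to treat sequences $y=y_N$ that either converge or satisfy $|y_N|\to\infty$. Let
\[
X(\t)=\min(1,|y|)^{-2k}\sum_l\chi(s_l)\,|\xi_\t(s_l)|^{2k},\qquad s_l=N(\t_l-\t)+y \pmod{2\pi N}.
\]
Then $\int X\,\d\mu_{N-1}=\min(1,|y|)^{-2k}S_N/c_{N-1}$, and $Q_0[X(0)]\asymp1$ by theorem~\ref{thm:H}. If $y_N$ converges, the $s_l-y$ are the zeros of $\xi_\t$, so $X$ is a function of $y$ and $\Xi_\t$. At $y=0$ we read $|\xi_\t(s_l)/y|$ as $|\xi_\t'(s_l)|$. If $|y_N|\to\infty$, the $s_l$ are the zeros of $\xi_{\t-b_N}$ with $b_N=y_N/N$. In both cases the number of terms in $X(0)$ is at most the first bracket in \eqref{eq:dom}, with $\phi_N=-y/N$.

Let $k\ge0$. The functional is continuous, and by Cauchy's estimate each term is at most $C\max_{|s|\le3}|\xi_\t(s)|^{2k}$. So \eqref{eq:poisson} gives \eqref{eq:dom}.

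Let $k<0$, and let $\delta$ be small. Multiply the $l$-th term by a continuous cutoff, equal to $0$ if some $\t_j$ with $j\ne l$ is within $\delta/N$ of $\t_l+y/N$, and to $1$ if there is none within $2\delta/N$. By \eqref{eq:det} this changes $X$ by $O(\delta^{1+2k})$ in $L^1(Q_0)$, and the new functional is continuous. Now $\log|\sin|$ is concave between its zeros. So for a surviving term, the following function is convex on $|s-s_l|<\delta$: $|\xi_\t(s)|^{2k}$ if $|y|\ge\delta$, and $|\xi_\t(s)/\langle s-s_l+y\rangle|^{2k}$ if $|y|<\delta$. Either way the term is at most $C\int_{-2}^2|\xi_\t|^{2k}$, and \eqref{eq:dom} holds.

Thus \eqref{eq:avg} holds for $X$. It also holds for $|1-\omega_\t|^{2k}$, by truncation if $k<0$. These two statements read
\begin{equation}\label{eq:both}
S_N/\E S_N=(1+o_P(1))W_{N-1},\qquad I_N/\E I_N=(1+o_P(1))W_{N-1}.
\end{equation}
With theorem~\ref{thm:H}, this proves the first claim of theorem~\ref{thm:single}(a). If $k<1$, both ratios in \eqref{eq:both} converge in probability to $W$, which has mean $1$. By Scheff\'e's lemma they converge in $L^1$. This gives the second claim and theorem~\ref{thm:law}(3).

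For $k=1$, apply theorem~\ref{thm:avg} to $|f_\t(\i L)|^2$, which satisfies \eqref{eq:dom} by \eqref{eq:poisson}. We get $\|P\|_{(L)}^2=(1+o_P(1))W_{N-1}\E\|P\|_{(L)}^2$. By \eqref{eq:gauss} and (B), this expectation is $(1+O(1/L))N/2L$ for large $N$. Use (C) and \eqref{eq:gauss2}, and let $L\to\infty$. Then $\sqrt{\pi\log N}\,W_{N-1}\to1/\mathcal E$ in law, and \eqref{eq:both} gives theorem~\ref{thm:law}(4). \qed

\subsection{The range $k\le-1/2$}

Here the sum is dominated by shifted eigenangles that almost hit another eigenangle. In this subsection $\mu_n$, $Q_\t$ and $W$ refer to the exponent $-1/2$, so $W$ has the law of $Y_{1/2}$. Put $q=-2k\ge1$, $\lambda=\lambda(y)$, and
\[
v_j=N^{5/4}|Z(\t_j+y/N)|,\qquad a_l=\frac{N^{-1/4}}{|Z'(\t_l)|},\qquad u_{jl}=N(\t_j-\t_l)+y,
\]
with $u_{jl}$ reduced to $(-\pi N,\pi N]$. Then $N^{1+5k/2}S_N=\sum_jv_j^{-q}$. Let $\nu=\sum_{j\ne l}a_l\delta_{u_{jl}}$.

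Separating one eigenangle from the Weyl density, as in~\cite{H}, gives
\begin{equation}\label{eq:palm}
\E\sum_la_l^{\,p}\,\Phi\bigl(\{N(\t_j-\t_l)\}_{j\ne l}\bigr)=N^{-p/4}M_{N-1}(2-p)\,\E^{(p)}\Phi .
\end{equation}
Here $\E^{(p)}$ refers to $N-1$ eigenangles weighted by $|Z(0)|^{2-p}$. For $0<p\le2$ their one- and two-point functions are bounded, by \eqref{eq:det}. For $p=1+\e$ the prefactor is $\asymp N^{-3\e/4+\e^2/4}$. For $p=1$ it tends to $G(\frac32)^2=\pi G(\frac12)^2$, so $\E\nu$ has density asymptotic to $\frac12\lambda(y-u)$.

\begin{lemma}\label{lem:nu}
We have $\sum_la_l\to G(\frac32)^2W$ in probability. If the intervals $J_N$ shrink to $0$ and $|J_N|\ge N^{-0.49}$, then $\nu(J_N)/|J_N|\to\frac12\lambda W$ in $L^1$.
\end{lemma}

\pf Let $\varphi\ge0$ be continuous with compact support. Put
\[
X(\t)=\sum_x\frac{\chi(x)}{|\xi_\t'(x)|}\sum_{x'\ne x}\varphi(x'-x+y),
\]
summing over zeros of $\xi_\t$. Then $\int X\,\d\mu_{N-1}=N^{1/4}c_{N-1}^{-1}\int\varphi\,\d\nu$. Cap the inner sum at $L$, and cut off continuously those $x$ that have another zero within $\delta$. By \eqref{eq:palm} the error in $L^1(Q_0)$ is $O(1/L+\delta)$, and the new functional $X'$ is continuous. Given $\F_{N-1}$, the eigenangles have intensity $\psi'/2\pi$, and $|Z'|=|P|\psi'$ at each of them. Hence for $E\in\F_{N-1}$,
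\[
Q_0[X'(0)\one_E]\le L\int\chi(s)\,Q_{s/N}(E)\,\frac{\d s}{2\pi},
\]
which implies \eqref{eq:UI}. So $\int\varphi\,\d\nu\to\frac12W\int\varphi(u)\lambda(y-u)\,\d u$ in probability. Replacing the inner sum by $1$ proves the first claim.

Next let $\varphi$ be supported in $[-\delta,\delta]$, where $\delta<|y|$, with $\int\varphi=0$ and $\int|\varphi|\le2$. We claim that, with $C$ independent of $\delta$,
\begin{equation}\label{eq:L2}
\E\Bigl(\int\varphi\,\d\nu\Bigr)^2\le C\delta+CN^{-1/2}\Bigl(1+\int\varphi^2\Bigr).
\end{equation}
Expand the square over pairs $(j,l),(j',l')$. The case $(j',l')=(l,j)$ does not occur. For other pairs with a common index, use $2a_la_{l'}\le a_l^2+a_{l'}^2$ and \eqref{eq:palm} with $p=2$. This gives the second term.

For four distinct indices, put $(\phi_1,\dots,\phi_4)=(\t_l,\t_{l'},\t_j,\t_{j'})$ and $d_{ab}=|e^{\i\phi_a}-e^{\i\phi_b}|$. Their intensity, weighted by $a_la_{l'}$, is
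\[
(2\pi)^{-4}N^{-1/2}\,d_{13}d_{14}d_{23}d_{24}d_{34}^2\;\E_{N-4}\bigl|Z(\phi_1)Z(\phi_2)Z(\phi_3)^2Z(\phi_4)^2\bigr| ,
\]
where $\E_n$ refers to matrices of size $n$. Fahs~\cite{Fahs} (see also~\cite{AN}) proved that for fixed $k_a\ge0$, uniformly in the points,
\[
\E_n\prod_a|Z(\phi_a)|^{2k_a}\le Cn^{\sum k_a^2}\prod_{a<b}\min(n,1/d_{ab})^{2k_ak_b}.
\]
So the intensity is at most $CN^2d_{12}^{-1/2}$. In each of $\phi_3,\phi_4$ it is the modulus of a trigonometric polynomial of degree at most $N$. Apply Bernstein's inequality, change variables to $u_{jl},u_{j'l'}$, and integrate over $\phi_1,\phi_2$. The resulting kernel is Lipschitz, uniformly in $N$. As $\int\varphi=0$, it contributes $O(\delta)$, which proves \eqref{eq:L2}.

Take for $\varphi$ the difference between $\one_{J_N}/|J_N|$ and a continuous probability density supported in $[-\delta,\delta]$. Let $N\to\infty$ and then $\delta\to0$. This gives convergence in probability. The means converge too, so the convergence holds in $L^1$. \qed

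\medskip
\noindent\textbf{Proof of theorem~\ref{thm:law}(1),(2).}
Cut the circle into equal cells of length $h/N$ with $h\sim N^{-0.45}$, and put $h_0=N^{-0.48}$. Let $\mathcal C$ be the $\sigma$-field recording the cell of each eigenangle. We work on the $\mathcal C$-measurable event that the cells of distinct eigenangles are at least $N^{-1.34}$ apart. Its probability tends to $1$, since the pair correlation of the points $N\t_n$ at distance $s$ is $O(s^2)$.

\emph{Reduction to close pairs.} Let $z=e^{\i(\t_j+y/N)}$. Expand $N^{-1}\sum_{r=0}^{N-1}(w/z)^r\big/\prod_l(1-we^{-\i\t_l})$ in partial fractions and set $w=z$. This gives numbers $\epsilon_{jl}$ of modulus one with
\[
\frac1{v_j}=\Bigl|\sum_l\epsilon_{jl}\,a_lH(u_{jl})\Bigr|,\qquad H(u)=\frac{2|\sin(u/2)|}{\langle u\rangle^2}.
\]
We have $H(u)\sim1/|u|$ as $u\to0$, and $H(u)=O(u^{-2})$. For each $j$ at most one $l$ has $|u_{jl}|\le h_0$. Put
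\[
T=\sum_{|u_{jl}|\le h_0}\bigl(a_l/|u_{jl}|\bigr)^q,\qquad e_j=\sum_{l:\,|u_{jl}|>h_0}a_lH(u_{jl}).
\]

Let $q>1$ and $\e=\min(q-1,1)$. By the separation, the $H(u_{jl})$ occurring in $e_j$ have sum $O(1/h_0)$. H\"older's inequality and \eqref{eq:palm} give
\[
\sum_je_j^{1+\e}\le Ch_0^{-\e}\sum_{|u_{jl}|>h_0}a_l^{1+\e}H(u_{jl})=O_P\bigl(N^{0.48\e-3\e/4+\e^2/4}\log N\bigr)=o_P(1).
\]
By Minkowski's inequality,
\begin{equation}\label{eq:red1}
\Bigl(\sum_jv_j^{-q}\Bigr)^{1/q}=(1+o(1))T^{1/q}+o_P(1)\qquad(q>1).
\end{equation}

Let $q=1$ and $\delta=1/\log N$. Discard the terms $a_lH(u_{jl})$ with $|u_{jl}|>\delta$. Discard also those with $h_0<|u_{jl}|\le\delta$ for which another eigenangle is within $2\delta/N$ of $\t_l$. By \eqref{eq:palm} the discarded terms have expected sum $O(\log\log N)$. At most one term is left for each $j$. Now split $h_0<|u|\le\delta$ into intervals whose endpoints have a fixed ratio close to $1$, and apply lemma~\ref{lem:nu}, which is uniform over such intervals. We obtain
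\begin{equation}\label{eq:red2}
\sum_jv_j^{-1}=(1+o(1))T+(0.48\,\lambda W+o_P(1))\log N .
\end{equation}

\emph{The law of $T$.} Let $a_l^\circ,u_{jl}^\circ$ be the values obtained by moving every eigenangle to the centre of its cell. By the separation, $\log(a_l/a_l^\circ)=O(hN^{0.34}\log N)=o(1)$, so we may use $a_l^\circ$ in $T$. For the same reason, moving one eigenangle within its cell changes the Weyl density by a factor $1+o(1)$, uniformly.

Call $(j,l)$ a candidate if $|u^\circ_{jl}|\le2h$. Only candidates occur in $T$, and by \eqref{eq:palm} the sum of $a_l^\circ/h$ over candidates is $O_P(1)$. Given $\mathcal C$ and the other $N-2$ eigenangles, the density of $u_{jl}$ on $[-h_0,h_0]$ is
\[
p_{jl}+o(1/h),\qquad\text{where } p_{jl}=h^{-1}(1-|u^\circ_{jl}|/h)_+ .
\]
By lemma~\ref{lem:nu}, $W$ is a limit in probability of $\mathcal C$-measurable variables, and hence
\begin{equation}\label{eq:int}
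2\sum a_l^\circ p_{jl}=h_0^{-1}\,\E\bigl[\nu([-h_0,h_0])\bigm|\mathcal C\bigr]+o_P(1)=\lambda W+o_P(1).
\end{equation}

Fix a small $\e>0$. Call a candidate exceptional if it shares an index with another candidate, or if $N^{3/4}a_l^\circ\notin[N^{-\e},N^{\e}]$. In the first case a third eigenangle lies within $O(h/N)$ of $\t_l+y/N$ or $\t_l-2y/N$. So \eqref{eq:palm}, with $p=1$ and $p=1\pm\e$, shows that the sum of $a_l^\circ/h$ over exceptional candidates is $O_P(h+N^{-3\e^2/4})$. Also $\int_0^{h_0}\min(1,a/u)\,\d u\le C(a\log N+N^{-3})$, and there are at most $N$ candidates. Hence the exceptional ones contribute $o_P(1)$ both to $T$ and to \eqref{eq:int}.

The other candidates involve disjoint pairs of eigenangles. Fix $t>0$. Put $t_N=t$ if $q>1$, and $t_N=t/\log N$ if $q=1$. Given $\mathcal C$ and the other eigenangles, the factor of $e^{-t_NT}$ belonging to $(j,l)$ has mean
\[
1-2a_l^\circ\bigl(p_{jl}+o(1/h)\bigr)\int_0^{h_0/a_l^\circ}\bigl(1-e^{-t_Nv^{-q}}\bigr)\,\d v ,
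\]
which tends to $1$ uniformly. Here $h_0/a_l^\circ=N^{0.27+O(\e)}$. So for large $N$ the integral is $\Gamma(1-1/q)t^{1/q}+o(1)$ if $q>1$, and $(0.27+O(\e))t$ if $q=1$. Integrate out the pairs one at a time, use \eqref{eq:int}, and let $\e\to0$. In probability,
\[
\E[e^{-t_NT}\mid\mathcal C]\to
\begin{cases}\exp\bigl(-\Gamma(1-1/q)\,\lambda W\,t^{1/q}\bigr),&q>1,\\ \exp(-0.27\,\lambda W\,t),&q=1.\end{cases}
\]
The first line and \eqref{eq:red1} give part (1). The second line, used with $t=1$ and $t=2$, shows that $T/\log N\to0.27\lambda W$ in probability. With \eqref{eq:red2} this gives part (2). \qed

\subsection{The range $k>1$}

We prove theorem~\ref{thm:law}(5), which contains theorem~\ref{thm:single}(b). Put $n=N-1$, and let $g_N$ be the entire function equal to $|Z(s/n)|^2/T_n$ for real $s$.

\emph{Tightness.} We first show that
\begin{equation}\label{eq:tight}
\int_0^{2\pi n}g_N(s)^{k'}\,\d s=O_P(1)\qquad\text{for every }k'>1.
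\end{equation}
Fix a large $L$. As $P$ has no zeros in the disc, $|Z(\t)|\le2|P(\t)|\le C|P(\t+\i L/N)|$. Consider the integrals of $|P_\infty|^{2k'}$ and $|P|^{2k'}$ on $\Im\t=L/N$. By \eqref{eq:gauss} and Markov's inequality, given $\F_{N-1}$, the first exceeds a fixed positive multiple of the second with probability at least $1/2$. So it suffices to bound the first.

The field $2\log|P_\infty(\t+\i L/N)|$ is Gaussian, with covariance $2\log\min(N,|e^{\i\t}-e^{\i\t'}|^{-1})+O(1)$. Up to an additive constant, this dominates the covariance of the branching random walk $(V_v)$ on dyadic arcs, with $J=\lfloor\log_2N\rfloor$ generations and centred Gaussian steps of variance $2\log2$. The variances differ by $O(1)$. Madaule~\cite{Mad} proved that $(4^{-J}J^{3/2})^{k'}\sum_{|v|=J}e^{k'V_v}$ converges in law. Kahane's convexity inequality~\cite{Kah}, applied to $x\mapsto e^{-tx}$, transfers the tightness and gives \eqref{eq:tight}.

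\emph{Convergence.} Let $\mathcal K_A$ consist of the entire functions $g$ of exponential type at most $2$, with $0\le g\le A$ on $\R$, that have only real zeros or vanish identically. This set is compact. Put $\mathcal S_y(g)=\sum_x\chi(x+y)g(x+y)^k$, counting the zeros $x$ with half their multiplicity, and $\mathcal S_y(0)=0$. Then
\[
\frac{2\pi N}{T_n^k}S_N=\int_0^{2\pi n}\mathcal S_{yn/N}\bigl(g_N(t+\cdot)\bigr)\d t,\qquad\frac{2\pi n}{T_n^k}I_N=\int_0^{2\pi n}g_N(t)^k\,\d t .
\]
Let $m_1,m_2$ be the maxima of $|g|$ on the discs of radii $|y|+1$ and $5(|y|+1)$ about $0$. Jensen's formula gives $\mathcal S_y(g)\le Cm_1^k\log(m_2/m_1)\le Cm_2^k$. So $\mathcal S_y(g)$ is jointly continuous on $\R\times\mathcal K_A$. By \eqref{eq:poisson}, every configuration satisfies $S_N\le CI_N$. Likewise, for $1<k'<k$,
\begin{equation}\label{eq:low}
\int_0^{2\pi n}\min\bigl\{\mathcal S_{yn/N}(g_N(t+\cdot)),6\delta\bigr\}\,\d t\le C\delta^{1-k'/k}\int_0^{2\pi n}g_N^{k'}.
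\end{equation}

Fix $\e>0$. By (D) and \eqref{eq:tight} we can choose $A$ and $\delta$ so that, with probability at least $1-\e$, $g_N\in\mathcal K_A$ and \eqref{eq:low} is below $\e$. By Stone--Weierstrass there is a Lipschitz function $\Phi_0$ of finitely many values $g(s)$, with $s$ in some interval $[-R,R]$, that is within $\delta$ of $\mathcal S_y$ on $\mathcal K_A$. Put $\Phi=(\Phi_0-3\delta)_+$. There is a $\delta'>0$ such that, for large $N$,
\begin{equation}\label{eq:cyl}
0\le\mathcal S_{yn/N}(g)-\Phi(\tilde g)\le\min\{\mathcal S_{yn/N}(g),6\delta\}
\end{equation}
whenever $g\in\mathcal K_A$ and $\tilde g$ is real with $|g-\tilde g|\le\delta'$ on $[-R,R]$.

We now use the theorem of Paquette and Zeitouni~\cite[\S1.3]{PZ}. For an integer $K$, let $\vartheta_j=2\pi jK/n$ for $1\le j\le\lceil n/K\rceil$, and
\[
D_j(s)=T_n^{-1}e^{-\i N\vartheta_j}P(\vartheta_j+s/n)^2,\qquad-2\pi K\le s\le0 .
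\]
Given $A',\e'>0$, for all large $K$ there is a finite point process $\Pi$ on $C[-2\pi K,0]$, whose law does not depend on $n$, with the following property. For large $n$ it can be coupled with $P$ so that, with probability at least $1-\e'$, its points are in bijection with those $D_j$ for which $|\log\max|D_j||\le A'$, and corresponding functions differ by at most $\e'$ uniformly. We take the coupling independent of $\eta$.

Put $g_D(s)=2|D(s)|-2\Re(\bar\eta e^{-\i s}D(s))$, so that $g_N(n\vartheta_j+s)=g_{D_j}(s)+o_P(1)$ uniformly. Choose $A'$ so large that $4e^{-A'}<\delta'$ and that, with probability at least $1-\e$, no $|D_j|$ exceeds $e^{A'}$. Then choose $\e'$ small and $K$ large. By rotation invariance, the $t$ within $R$ of some $n\vartheta_j$, or in the last window, carry an expected fraction $O(R/K+K/n)$ of $S_N$. Elsewhere apply \eqref{eq:cyl}, taking for $\tilde g$ a translate of $g_D$ on a window matched with $D\in\Pi$, and $\tilde g=0$ on the other windows. With probability $1-O(\e)$, the variable $2\pi NS_N/T_n^k$ is then within $O(\e)$ of
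\[
\sum_{D\in\Pi}\int_{-2\pi K+R}^{-R}\Phi\bigl(g_D(t+\cdot)\bigr)\,\d t,
\]
whose law does not depend on $N$. The same argument applies simultaneously to the functional $g(0)^k$. So the joint laws form a Cauchy sequence in the Prokhorov metric, and they converge. By (D) and Bernstein's inequality, $I>0$ almost surely.

\emph{The ratio is not constant.} Suppose that $S_N/I_N\to c$ in probability. Choose $\e_N\to0$ such that $\mathcal B=\{|S_N/I_N-c|>\e_N\}$ has probability $o(1)$. Let $\t^*$ maximize $|Z|$, and put $g(s)=|Z(\t^*+s/N)/Z(\t^*)|^2$. By (D) and \eqref{eq:tight}, for some $A$ the event $\mathcal G=\{\int_{-\pi N}^{\pi N}g^k\le A\}$ has probability at least $1/2$.

Any limit of such $g$ as $N\to\infty$ is a nonzero element of $\mathcal K_1\cap L^k(\R)$. By Hadamard's factorization it has infinitely many zeros. So on $\mathcal G$, by compactness, the two eigenangles $\t^*+s_i/N$ nearest to $\t^*$ have bounded $s_1,s_2$. Write $g(s)=g_0(s)\langle s-s_1\rangle^2\langle s-s_2\rangle^2$.

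Move these two eigenangles to $\t^*+t_i/N$, where $t=(t_1,t_2)\in[-R,R]^2$, and call the new configuration $\Theta^t$. This replaces $g$ by $g^t(s)=g_0(s)\langle s-t_1\rangle^2\langle s-t_2\rangle^2$. It multiplies the Weyl density by $\Delta(t)/\Delta(s_1,s_2)\ge\Delta(t)/C$, where
\[
\Delta(t)=\langle t_1-t_2\rangle^2g_0(t_1)g_0(t_2).
\]
By compactness, $\sup g^t\le C_R$, $\int(g^t)^k\le C_R$ and $\max_{|s-t_i|\le1}g^t\ge1/C_R$. By Bernstein's inequality and Jensen's formula, only $O_R(1)$ eigenangles of $\Theta^t$ lie within $1/N$ of a point where $|Z|^2$ is at least $C_R^{-2}$ times its maximum. So, given the new configuration, there are $O_R(1)$ choices for the pair that was moved, and each of the two was moved by $O_R(1/N)$. Exchanging the old and new positions as variables of integration gives
\[
\E\Bigl[\one_{\mathcal G}\int_{[-R,R]^2}\Delta(t)\,\one\{\Theta^t\in\mathcal B\}\,\d t\Bigr]=O_R(\PP(\mathcal B))\to0 .
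\]

We can therefore pick configurations in $\mathcal G$, along a subsequence, such that $g_0$ converges and, for almost every $t\in\R^2$, eventually $\Theta^t\notin\mathcal B$. For these $t$,
\[
\sum_xg^t(x+y)^k-\frac c{2\pi}\int_{-\pi N}^{\pi N}(g^t)^k\to0,
\]
where $x$ runs over the scaled eigenangles of $\Theta^t$. The sum and the integral are both bounded, and $g^t(s)/g^{t'}(s)=1+O(1/|s|)$ for large $|s|\le\pi N$. So we may pass to the limit in the difference of two such expressions. Let $w=\lim g_0^k$ and $w_t(s)=w(s)|(s-t_1)(s-t_2)|^{2k}$. We find that the continuous function
\[
t\mapsto w_t(t_1+y)+w_t(t_2+y)+\sum_xw_t(x+y)-\frac c{2\pi}\int_\R w_t
\]
is constant, where $x$ now runs over the zeros of $\lim g_0$ with half their multiplicity.

Fix $t_2$ such that $w$ is nonzero at $t_2$, $t_2+y$ and $t_2+2y$. Suppose that $k$ is not an integer. The second term is a nonzero multiple of $|t_2+y-t_1|^{2k}$, which is not smooth at $t_1=t_2+y$, while all the other terms are smooth there. Suppose instead that $k$ is an integer. Then all terms but the first are polynomials in $t_1$, while the first is nonzero and has infinitely many zeros. Both cases give a contradiction. \qed

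\section{Proof of the averaging theorem}\label{sec:avg}

The landscape at $\phi$ depends mostly on the $\a_j$ with $j\asymp N$, and these act almost independently at points much further apart than $1/N$. It then suffices that $\mu_n$ is not concentrated on a few short arcs. The analysis of the phases $\psi_j$ goes back to Killip and Stoiciu~\cite{KSt}. For the weighted measures $Q_\t$ it is due to Bourgade, Nikeghbali and Rouault~\cite{BNR} and Li and Valk\'o~\cite{LV}. Lambert and Najnudel~\cite{LN} proved, by a second moment argument, the case of \eqref{eq:avg} in which $k<1$ and $X$ depends only on $\omega_\t$. The pair of recursions in the next proof is related to the Fourier system of~\cite{QV}.

Throughout, $-1/2\le k\le1$, and the estimates are uniform in $\t$ and $\phi$. A \emph{trajectory} from time $i$ at angle $\phi$ is a solution $(C_j)_{j\ge i}$ of the second recursion in \eqref{eq:rec}, with $\phi$ in place of $\t$, where $C_i$ is $\F_i$-measurable and $|C_i|=1$. Put
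\[
\pi_j=\frac{1-|\a_j|^2}{|1-\a_jC_j|^2},\qquad\Pi_{i,n}=\prod_{j=i}^{n-1}\pi_j .
\]

\begin{lemma}\label{lem:der}
There are $p\ge1/2$ and $0<\kappa<1$, with $p>1$ if $k>-1/2$, such that every trajectory satisfies
\[
Q_\t[\Pi_{i,n}^p\mid\F_i]\le C\Bigl(\frac{n+1}{i+1}\Bigr)^{\kappa p}\qquad(i\le n<N).
\]
Moreover, with $\|\cdot\|_p$ taken under $\tQ_\t$,
\begin{equation}\label{eq:psi}
\|\psi_n'(\phi)\|_p\le C(n+1)^\kappa\max(n+1,N^{3/4})^{1-\kappa},\qquad \tQ_\t[N/\psi'(\phi)]\le C .
\end{equation}
\end{lemma}

\pf Put $\gamma=\a_jB_j(\t)$ and $D_j=C_j/B_j(\t)$. Under $Q_\t$, given $\F_j$, the law of $\gamma$ is that of $\a_j$ weighted by $|1-\gamma|^{2k}$. We have
\[
|1-\gamma|^{2k}\pi_j^p=(1-|\gamma|^2)^p\,\bigl|(1-\gamma)^k(1-\gamma D_j)^{-p}\bigr|^2 .
\]
Averaging over $\arg\gamma$ gives
\begin{equation}\label{eq:step}
Q_\t[\pi_j^p\mid\F_j]=1+\sigma_j\,p\,(p-1-2k\Re D_j)+O(\sigma_j^2).
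\end{equation}
This holds for any real $p$ once $j\ge j_0(p)$. It holds for all $j$ if $0<p<2+2\min(k,0)$, since $\pi_j\le2/|1-\gamma D_j|$. For such $p$ we get the first bound with exponent $\kappa=p-1+2|k|$. This settles the case $k\le0$.

Let $0<k\le1$. We have
\[
|1-\gamma|^{2k}\pi_jD_{j+1}=e^{\i(\phi-\t)}D_j(1-|\gamma|^2)(1-\gamma)^{k+1}(1-\gamma D_j)^{-2}(1-\bar\gamma)^{k-1},
\]
and so
\[
Q_\t[\pi_jD_{j+1}\mid\F_j]=e^{\i(\phi-\t)}\bigl((1-2\sigma_j)D_j+2(1-k)\sigma_jD_j^2\bigr)+O(\sigma_j^2).
\]
Let $x_j=Q_\t[\Pi_{i,j}\mid\F_i]$ and $x_j'=|Q_\t[\Pi_{i,j}D_j\mid\F_i]|$. Up to errors $O(\sigma_j^2x_j)$,
\[
x_{j+1}\le x_j+2k\sigma_jx_j',\qquad x_{j+1}'\le(1-2\sigma_j)x_j'+2(1-k)\sigma_jx_j .
\]
So at each step $x_j+kx_j'$ grows by a factor at most $1+2k(1-k)\sigma_j+O(\sigma_j^2)$. As $2k(1-k)\le1/2$, the first bound holds for $p=1$ with exponent $1/2$. Interpolating with the bound for $p=3/2$ gives $\kappa<1$ for some $p>1$.

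For the trajectory $B_j(\phi)$ we have $\psi_n'(\phi)=\sum_{i=0}^n\Pi_{i,n}$. If $p>1$, Minkowski's inequality gives the first part of \eqref{eq:psi}. When $k=1$, we condition on $\F_i$ for $i\ge m$, and use $\Lambda\le C\sqrt{\log N}$ for $i<m$.

If $k=-1/2$, take $p=1/2$. Treat the terms with $i<j_0(1)$ singly, and group the rest in dyadic blocks. A block ending at $i'$ contributes $(\sum_i\Pi_{i,i'})\Pi_{i',n}$, and the bracket has mean $O(i')$ by \eqref{eq:step}. So the square root of the block has mean $O\bigl((i'(n/i')^\kappa)^{1/2}\bigr)$. Summing over blocks gives $\|\psi_n'\|_{1/2}\le C(n+1)$.

Finally, $N/\psi'\le CN^{-1}\sum_{N/2\le i<N}\Pi_{i,N-1}^{-1}$ by convexity. Apply \eqref{eq:step} with $p=-1$. \qed

\medskip
Let $0<\tau<1$ and $n=\lfloor\tau N\rfloor$. For real $s$, let $C_j$ be the trajectory at angle $\phi+s/N$ with $C_n=B_n(\phi)$, and put
\[
f_\phi^\tau(s)=\prod_{j=n}^{N-2}\frac{1-\a_jC_j}{1-\a_jB_j(\phi)} .
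\]
Logarithms of such products are defined factor by factor.

\begin{lemma}\label{lem:tight}
Under $\tQ_\t$ the landscapes $\Xi_\phi$ are tight in $\mathcal H$. For each real $s$,
\[
\lim_{\tau\to0}\limsup_{N\to\infty}\,\sup_{\t,\phi}\,\tQ_\t\bigl[\,|\log f_\phi(s)-\log f^\tau_\phi(s)|\,\bigr]=0 .
\]
\end{lemma}

\pf Take two trajectories whose angles differ by $t$, and put $d_j=|C_j-\widetilde C_j|$. The distortion formula for M\"obius maps gives $d_{j+1}\le d_j(\pi_j\tilde\pi_j)^{1/2}+|t|$. By Cauchy--Schwarz, $|B_j(\phi+t)-B_j(\phi)|\le|t|\,(\psi_j'(\phi)\psi_j'(\phi+t))^{1/2}$. So for $t=s/N$, $j\le n$ and $N^{3/4}\le n\le N$, \eqref{eq:psi} gives
\begin{equation}\label{eq:d}
\|d_j\|_p\le C|s|\,\frac nN\Bigl(\frac{j+1}n\Bigr)^\kappa .
\end{equation}
For $j\ge n=\lfloor\tau N\rfloor$, compare instead $B_j(\phi+s/N)$ with the trajectory defining $f_\phi^\tau(s)$. They have the same angle, so lemma~\ref{lem:der} shows that \eqref{eq:d} remains true.

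Consider the increment $\log(1-\a_jC_j)-\log(1-\a_j\widetilde C_j)$. On $|\a_j|\le1/2$ it is $O(|\a_j|d_j)$, and its average over $\arg\a_j$ vanishes. Elsewhere it is $O((d_j/(1-|\a_j|))^{1/4})$. So under $Q_\t$, given $\F_j$, its mean and second moment are $O(\sigma_jd_j^{1/4})$. A sum of such increments therefore has $L^1$ norm $O(\Delta+\sqrt\Delta)$, where $\Delta=\sum_j\sigma_j\|d_j\|_p^{1/4}$.

The same holds under $\tQ_\t$ for the terms with $j\ge m$. By \eqref{eq:d}, the terms with $j<m$ contribute $O(\sqrt{\log N}\,(|s|N^{-1/4})^{1/8})$. For $\log f_\phi(s)-\log f_\phi^\tau(s)$ we have $\Delta\le C(|s|\tau^{1-\kappa})^{1/4}$, which proves the second claim. For $\log f_\phi(s)$ itself we get
\begin{equation}\label{eq:holder}
\tQ_\t\bigl[\,|\log f_\phi(s)|\,\bigr]\le C|s|^{1/8}\qquad(-1\le s\le1).
\end{equation}

For $\omega=\pm\i$ there are real $x_1,\dots,x_N$ such that
\[
g(s):=e^{-\i s/2}\,\frac{f_\phi(s)-\omega e^{\i s}\overline{f_\phi(\bar s)}}{1-\omega}=\prod_l\frac{\langle x_l-s\rangle}{\langle x_l\rangle}.
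\]
Let $\delta$ be a small power of $1/2$. By \eqref{eq:holder}, outside a set of measure $O(\delta^{1/8})$ we have $|g(\pm s)-1|<1/100$ for all $s=\delta,\delta/2,\delta/4,\dots$. Put $V=\sum_l\langle x_l\rangle^{-2}$. If $V>\delta^{-2}$, one of these $s$ has $1/16\le\langle s\rangle^2V\le1/4$. Then
\[
g(s)g(-s)=\prod_l\bigl(1-\langle s\rangle^2/\langle x_l\rangle^2\bigr)\le e^{-1/16},
\]
which is impossible. So $V\le\delta^{-2}$.

Now write $g(s)=\cos^N(s/2N)\prod_l(1-t_l\tan(s/2N))$ with $t_l=\cot(x_l/2N)$. We have $\sum t_l^2\le4N^2V$, and the value at $s=\delta/4$ then shows that $\sum t_l=O_\delta(N)$. The inequality $|1+z|\le\exp(\Re z+|z|^2/2)$ gives $|g(s)|\le\exp(C_\delta(1+|s|^2))$ for complex $|s|\le N$. For $|s|>N$ the same bound follows from $|g(s)|\le e^{|s|/2}\prod(1+|t_l|)$. Since $e^{-\i s/2}f_\phi$ is a fixed linear combination of the two functions $g$, Montel's theorem and the second part of \eqref{eq:psi} give tightness in $\mathcal H$. \qed

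\begin{lemma}\label{lem:indep}
Fix $0<\tau'<\tau<1$ and real $s_1,\dots,s_r$. Put $n'=\lfloor\tau'N\rfloor$ and
\[
V_\phi=\Bigl(\frac{P_n(\phi)}{P_{n'}(\phi)},\ \frac{P(\phi)}{P_n(\phi)},\ f^\tau_\phi(s_1),\dots,f^\tau_\phi(s_r)\Bigr).
\]
Take a fixed number of angles $\phi_a$ whose mutual distances on the circle, multiplied by $N$, tend to infinity. Under $\PP$, given $\F_{n'}$, the $V_{\phi_a}$ converge in law to independent copies of a vector $(e^{\mathcal N},V')$, uniformly in the conditioning. Here $\mathcal N$ is a rotation invariant complex Gaussian of variance $\log(\tau/\tau')$, independent of $V'$.
\end{lemma}

\pf Condition on $\F_n$. Put $z_j=B_n(\phi)e^{\i(j-n)\phi}$ and $\tilde\a_j=z_j\a_j$. With $C_j$ as in the definition of $f^\tau_\phi(s)$, let $p_j=\prod_{i=n}^{j-1}(1-\a_iC_i)$ and $q_j=p_jC_j/z_j$. Then
\[
p_{j+1}=p_j-\tilde\a_jq_j,\qquad q_{j+1}=e^{\i s/N}\bigl(q_j-\overline{\tilde\a_j}\,p_j\bigr),\qquad p_n=q_n=1 .
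\]
The walks $\sum_{n\le j<tN}\tilde\a_j$ for the different $\phi_a$ jointly have independent increments, and they satisfy Lyapunov's condition. Their cross-covariances are bounded by partial sums of $\sum\sigma_je^{\i j(\phi_a-\phi_b)}$, which tend to $0$ by partial summation. So they converge to independent complex Brownian motions $\mathsf B_a$ with variance $\d t/t$ on $[\tau,1]$.

By \cite[Theorem 5.4]{KP}, the solutions of the linear recursions converge jointly to those of
\[
\d p=-q\,\d\mathsf B_a,\qquad\d q=\i sq\,\d t-p\,\d\overline{\mathsf B}_a ,
\]
and these are independent for different $a$. For $s=0$, $\log p_{N-1}$ has the law of $\sum_j\log(1-\a_j)$, which is asymptotically Gaussian. So the limiting denominator of $f^\tau_\phi$ does not vanish. The limit law does not depend on the conditioning. The same argument on $[n',n)$, with $s=0$, completes the proof. \qed

\medskip
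\noindent\textbf{Proof of theorem~\ref{thm:avg}.}
Assume \eqref{eq:dom}, and call its first bracket $w$. By \eqref{eq:psi}, $\|w\|_p\le C$ under every $\tQ_\t$. The average of $|\xi_0|^{2k}$ over $\eta$ is a constant times $|f_0|^{2k}$, and $|f_0(s)|^{2k}\tQ_0=\tQ_{s/N}$. Hence
\[
\tQ_0[X(0)\one_E]\le C\int\tQ_{s/N}[w\one_E]\frac{\d s}{1+s^2}\le C\sup\nolimits_\t\tQ_\t(E)^{1-1/p},
\]
which is \eqref{eq:UI}.

Now assume \eqref{eq:UI}, and fix $A$ and $\e$. The compact sets given by lemma~\ref{lem:tight} restrict only $f$, so the corresponding events lie in $\F_{N-1}$. Since $\mathcal X$ is bounded on compact sets, \eqref{eq:UI} lets us truncate it at a constant with a small error in $L^1(\tQ_0)$. By tightness and Stone--Weierstrass, we may then replace it by a bounded Lipschitz function of $\omega_\phi$ and of finitely many values $f_\phi(s_i)$ at real points, where $\phi\in\{\t,\t-b_N\}$. By lemma~\ref{lem:tight} we may finally replace $f_\phi$ by $f_\phi^\tau$, with $\tau$ small. The result $X^\tau$ satisfies
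\begin{equation}\label{eq:approx}
\tQ_0\bigl[\,|X(0)-X^\tau(0)|\,\bigr]\le\e\qquad\text{for large }N.
\end{equation}
By Markov's inequality, $\int|X-X^\tau|\,\d\mu_{N-1}\le\sqrt\e\,\ell_N$ outside an event of probability $\sqrt\e$. When $k=1$ we must also exclude $\{W_m>A\ell_N\}$, whose probability is small for large $A$ by lemma~\ref{lem:mass}.

Take $\tau'<\tau$, and let $\mathcal G$ be generated by $\F_{n'}$ and $\eta$. Put $\varrho_\phi=P(\phi)/P_{n'}(\phi)$. Then
\[
\int X^\tau\,\d\mu_{N-1}=\int\Upsilon\,\d\mu_{n'},\qquad \Upsilon(\t)=\frac{c_{n'}}{c_{N-1}}|\varrho_\t|^{2k}X^\tau(\t).
\]
Each conditional moment of $\Upsilon(\t)$ is bounded for large $N$. Also $\omega_\phi$ is $\overline{\varrho_\phi}/\varrho_\phi$ times a $\mathcal G$-measurable phase. So $\Upsilon(\t)$ is a continuous function of $V_\t$, $V_{\t-b_N}$ and two such phases.

In lemma~\ref{lem:indep}, $\Im\mathcal N$ is independent of $(\Re\mathcal N,V')$. As $\tau'\to0$, the density of $2\Im\mathcal N$ modulo $2\pi$ tends uniformly to a constant. So for small $\tau'$ and large $N$ there is a deterministic $c$ such that
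\[
\bigl|\E[\Upsilon(\t)\mid\mathcal G]-c\bigr|\le\e
\]
whatever the phases are. In particular $|Q_0[X(0)]-c|\le2\e$, by \eqref{eq:approx}.

Let $\t'$ be at distance at least $R/N$ from $\t$ and $\t\pm b_N$. By lemma~\ref{lem:indep} with four angles, the conditional covariance of $\Upsilon(\t)$ and $\Upsilon(\t')$ is at most $\e_R$ for large $N$, where $\e_R\to0$ as $R\to\infty$. Therefore
\[
\operatorname{Var}\Bigl(\int\Upsilon\,\d\mu_{n'}\Bigm|\mathcal G\Bigr)\le\e_RW_{n'}^2+CR\,W_{n'}\max_{|J|=1/n'}\mu_{n'}(J).
\]
By lemma~\ref{lem:mass}, on letting $R\to\infty$ slowly, this variance is $o_P(\ell_N^2)$. So
\[
\int X^\tau\,\d\mu_{N-1}=\bigl(Q_0[X(0)]+O(\e)\bigr)W_{n'}+o_P(\ell_N).
\]
The same computation with $X^\tau=1$ gives $W_{N-1}=W_{n'}+o_P(\ell_N)$. Let $\e\to0$ and then $A\to\infty$. Since $W_{N-1}/\ell_N$ is tight in $(0,\infty)$, this proves \eqref{eq:avg}. \qed

\section{A conjecture for the zeta function}\label{sec:zeta}

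Hughes~\cite{H} used theorem~\ref{thm:H} to predict the discrete moments of zeta over all zeros up to height $T$. Following Fyodorov, Hiary and Keating~\cite{FHK}, a single matrix should model an interval of bounded length. Theorem~\ref{thm:single} then suggests the statement below, which we do not prove. The arithmetic factor is absent because it should cancel in the ratio.

\begin{conj}
Assume the Riemann Hypothesis, and write the zeros as $\frac12+\i\gamma$. Let $t$ be uniform in $[T,2T]$, put $L=\frac1{2\pi}\log\frac T{2\pi}$, and fix $\a\ne0$ and $k>-1/2$. Then
\[
\frac1L\sum_{t<\gamma\le t+1}\bigl|\zeta\bigl(\tfrac12+\i(\gamma+\a/L)\bigr)\bigr|^{2k}\sim F_k(2\pi\a)\int_t^{t+1}\bigl|\zeta(\tfrac12+\i u)\bigr|^{2k}\,\d u
\]
in probability as $T\to\infty$ if and only if $k\le1$.
\end{conj}

\end{document}
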